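\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\def\k{\mathbf{k}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\d{\mathbf{d}}
\def\e{\mathbf{e}}
\def\H{\mathbf{H}}
\def\g{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\fk{\mathfrak{k}}
\def\n{\mathfrak{n}}
\def\Fr{\mathrm{Fr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\para}[2]{\vspace{.15in}\noindent\textbf{#1.} \textit{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{Counting cuspidals for representations of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count cuspidal functions on a representation $V$ of an arbitrary connected reductive group $G$ over $\mathbb{F}_q$. Under a hyperbolicity condition, satisfied by all wild cuspidal dimension vectors of quivers, we give a closed formula for their dimension and prove that it is a quasi-polynomial with integer coefficients. We prove positivity for a class of representations which contains $\g^{\oplus g}$, $g\geq 2$, for every $G$, and all but finitely many Weyl modules of every simple adjoint group. For valued quivers, we express the count as a trace on the intersection cohomology of a quiver variety.
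\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\noindent
\textbf{1.1.} Let $G$ be a connected reductive group over a finite field $\k=\mathbb{F}_q$ of characteristic $p$, with Lie algebra $\g$, and let $V$ be a finite-dimensional rational representation of $G$ defined over $\k$. A cocharacter $\lambda$ of $G$ has a centralizer $G^\lambda$, a fixed space $V^\lambda$ and a space of positive weights $V^{\lambda>0}$. Call $\lambda$ \textit{proper} if it acts nontrivially on $V\oplus\g$. Let $\H_{G,V/\k}$ be the space of $G(\k)$-invariant functions $V(\k)\to\C$. Its \textit{cuspidal} subspace $\H^{cusp}_{G,V/\k}$ consists of the functions $f$ such that
$$\sum_{v'\in V^{\lambda>0}(\k)}f(v+v')=0$$
for every proper $\lambda$ defined over $\k$ and every $v\in V^\lambda(\k)$.

The model case is that of a quiver $Q=(I,\Omega)$ and a dimension vector $\d$ with connected support. Here $G_\d=\prod_iGL_{d_i}$ acts on the space $V_\d$ of representations, and the cuspidal functions are the primitive elements of the Hall algebra. Write $\langle\,,\,\rangle$ for the Euler form and $(\,,\,)$ for its symmetrization. We call $\d$ \textit{fundamental} if its support is connected, $(\d,\epsilon_i)\leq0$ for all $i$, and $(\d,\d)<0$. Every other dimension vector carrying cuspidal functions is simple or has tame support, and the count is then explicitly known.

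For fundamental $\d$, the dimension of the space of cuspidals is a polynomial $C_{Q,\d}=C^{abs}_{Q,\d}$ in $q$, see \cite{DX}, \cite{BS}. Bozec and Schiffmann \cite{BS} proved that it lies in $\Z[t]$, gave a closed formula for totally negative quivers, and conjectured that it lies in $\mathbb{N}[t]$. This conjecture was proved by Davison, Hennecart and Schlegel Mejia \cite{DHS}. All these results rest on Borcherds algebras. For a general pair $(G,V)$ there is no such algebra, and our purpose is to show that the results extend nonetheless.

\vspace{.1in}

Say that $(G,V)$ is \textit{hyperbolic} if
\begin{equation}\label{E:hyp}
\dim V-\dim V^\lambda>\dim G-\dim G^\lambda
\end{equation}
for every proper cocharacter $\lambda$ over $\overline{\k}$. This holds for $(G_\d,V_\d)$ whenever $\d$ is fundamental (see \textbf{4.6}), and for all but finitely many Weyl modules of a given simple group.

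Let $S\subset G$ be a maximal split torus and $W$ its Weyl group. The kernels of the nonzero weights of $S$ in $V\oplus\g$ cut $\fa=X_*(S)\otimes\R$ into faces. The pair $(G^\lambda,V^\lambda)$ is constant for $\lambda$ in a face $F$, and we denote it by $(G^F,V^F)$. Let $O$ be the smallest face and put $|F|=\dim F-\dim O$. Finally, set $\k_n=\mathbb{F}_{q^n}$.

\begin{theorem}\label{T:main}
Let $(G,V)$ be hyperbolic, in any characteristic.
\begin{enumerate}
\item[i)] We have
\begin{equation}\label{E:closed}
\dim\H^{cusp}_{G,V/\k}=\sum_{F \bmod W}(-1)^{|F|}\,\#\big(V^F(\k)/G^F(\k)\big).
\end{equation}
\item[ii)] There are an integer $m\geq1$ and polynomials $C^{(r)}_{G,V}\in\Z[t]$, $r\in\Z/m\Z$, such that
$$\dim\H^{cusp}_{G,V/\k_n}=C^{(n\bmod m)}_{G,V}(q^n)\qquad\text{for all }n\geq1.$$
\end{enumerate}
\end{theorem}

The polynomial $C_{G,V}=C^{(0)}_{G,V}$ depends only on the pair $(G,V)$ over $\overline{\k}$. For a quiver and a fundamental vector it is $C^{abs}_{Q,\d}$. Our second result is a positivity theorem valid for all reductive groups.

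\begin{theorem}\label{T:pos}
Assume that $p$ is good for $G$ and that one of the following holds over $\overline{\k}$:
\begin{enumerate}
\item[a)] for every root $\alpha$, the weight spaces of $V$ satisfy $\dim V_\alpha\geq1$ and $\dim V_\alpha+\dim V_{2\alpha}\geq2$;
\item[b)] $(G,V)$ is hyperbolic and $V=\g\oplus U$ for some representation $U$.
\end{enumerate}
Then $(G,V)$ is hyperbolic and $C_{G,V}\in\mathbb{N}[t]$.
\end{theorem}

The proof exhibits the coefficients as dimensions of explicit homology groups, see (\ref{E:final}). The proofs of Theorems~\ref{T:main} and \ref{T:pos} are independent of \cite{BS} and \cite{DHS}.

\vspace{.1in}

For nonsplit forms of quivers we can say more. Let $Q$ be a finite quiver and $\sigma$ an automorphism of $Q$ fixing $\d$. Composing the Frobenius map with $\sigma$ gives a $\k$-form of $(G_\d,V_\d)$, whose space of cuspidals we denote by $\H^{cusp}_{Q,\sigma/\k}[\d]$. These are the primitive elements in the Hall algebra of a valued quiver. Up to Morita equivalence, every finite-dimensional hereditary $\k$-algebra arises in this way \cite{DD}. Let $\mathcal{M}_\d$ be the affine moduli space of $\d$-dimensional modules over the complex preprojective algebra $\Pi_Q$, and let $\Sigma$ be the set of dimension vectors of simple $\Pi_Q$-modules.

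\begin{theorem}\label{T:valued}
Let $\d$ be fundamental and fixed by $\sigma$. For every finite field $\k$ we have
$$\dim\H^{cusp}_{Q,\sigma/\k}[\d]=\sum_j\tr\big(\sigma\,|\,I\!H^{2j}(\mathcal{M}_\d)\big)\,|\k|^{1-\langle\d,\d\rangle-j}$$
if $\d\in\Sigma$, while $\H^{cusp}_{Q,\sigma/\k}[\d]=0$ if $\d\notin\Sigma$.
\end{theorem}

The case $\sigma=1$ is the formula by which \cite{DHS} proves positivity, and our proof uses the structure theorem of that paper. Theorem~\ref{T:pos} does not cover quivers having a loop-free vertex with $d_i>1$. We expect, but have not proved, the following common generalization of Theorem~\ref{T:pos} and of \cite{DHS}.

\begin{conjecture}
For a hyperbolic pair defined over $\Z$ and for $p$ large, $C_{G,V}\in\mathbb{N}[t]$.
\end{conjecture}

\para{1.2}{Examples.} The numerical values below come from (\ref{E:closed}) and Burnside's lemma.
\begin{enumerate}
\item[i)] Condition a) holds for $V=\g^{\oplus g}$ with $g\geq2$, the analogue for $G$ of the $g$-loop quiver. If $G$ is simple and adjoint with highest root $\theta$, it holds for every Weyl module of highest weight $\geq2\theta$, hence for all but finitely many. For instance, it holds for $PGL_n$ acting on forms of degree $ln$ in $n$ variables, $l\geq2$.

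\item[ii)] Condition b) holds for a fundamental vector of a quiver with a loop at each vertex.

\item[iii)] For $PGL_2$ acting on binary quartics, $C_{G,V}=2t^2+1$ if $p\geq5$ and $C_{G,V}=2t^2+t$ if $p=3$. So, in contrast with quivers, the polynomial may depend on $p$ and have a constant term.

\item[iv)] The pair $(GL_2,\,Sym^3\otimes\det^{-1})$ is hyperbolic and satisfies neither a) nor b). Formula (\ref{E:closed}) gives $6-10+5=1$.

\item[v)] Let $Q$ be the complete bipartite quiver $K_{2,3}$, with all $d_i=1$. The count is $q^2+q$ for $\sigma=1$ and $q^2-q$ for $\sigma$ of order $6$. Thus the polynomials $C^{(r)}_{G,V}$, $r\neq0$, need not be positive.

\item[vi)] For $(GL_2,\mathfrak{gl}_2)$ equality holds in (\ref{E:hyp}), and the count is $(q^2+q)/2$, see \cite{BS}. Hence Theorem~\ref{T:main} fails if the inequality is not strict.
\end{enumerate}

\para{1.3}{Relation to earlier work.} The closest results are those of \cite{BS} and \cite{DHS} recalled above. For acyclic valued quivers, Fei \cite{F} has recently expressed the Kac polynomials as traces on BPS cohomology. Step 3 of \textbf{4.6} is his comparison, carried out for arbitrary $(Q,\sigma)$; Theorem~\ref{T:valued} adds the passage to cuspidal functions.

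Section 3 is a Harish-Chandra theory for $(G,V)$. The case $V=\g$ is classical \cite{Le}, and for quivers its role is played by \cite{SVdB}. The arrangement in $\fa$ also governs cohomological integrality \cite{BDIKP}, and a link between Mackey-type formulas and perverse sheaves on arrangements is developed in \cite{KSSY}. The complex of \textbf{2.2} is due to Varchenko. Finkelberg and Schechtman \cite{FS} identified it with an intersection cohomology complex, which gives another route to Proposition~\ref{P:acyclic}.

Summing over Jordan types goes back to Kac and Hua \cite{H}. Mozgovoy \cite{M} proved positivity one Jordan type at a time for the Kac polynomials of quivers with a loop at each vertex. When $G$ is a torus and $p$ is large, $C_{G,V}$ is a specialization of an arithmetic Tutte polynomial, whose positivity is known \cite{DM}. Proposition~\ref{P:torus} is an equivariant version of this fact.

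\para{1.4}{Notation.} Subgroups are given their reduced structure, and superscripts denote centralizers or fixed points. For a torus $T$ we put $\fa_T=X_*(T)\otimes\R$ and call its elements real cocharacters. The symbol $\int$ is integration against the compactly supported Euler characteristic, for which an open cone of dimension $r$ has measure $(-1)^r$. For an automorphism $w$ of finite order of a real vector space $N$, we shall use the identity
\begin{equation}\label{E:sign}
(-1)^{\dim N^w}=\det(-w\,|\,N).
\end{equation}

\section{Weighted hyperplane arrangements}

\para{2.1}{The face algebra.} Fix a finite arrangement of linear hyperplanes in a real vector space, with smallest face $O$. Write $F\leq F'$ if $F\subset\overline{F'}$. The Tits product $FF'$ is the face containing $x+\varepsilon x'$ for $x\in F$, $x'\in F'$ and $\varepsilon>0$ small. It makes the set of faces a monoid with unit $O$. Let $R$ be its algebra over $\C$. Each face is idempotent, and the right ideal $FR$ has basis $\{F'\mid F'\geq F\}$. Set
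$$\omega=\sum_F(-1)^{|F|}F\in R.$$
The following is a Witt identity, see \cite{AM}.

\begin{lemma}\label{L:witt}
For every face $F$ we have $\omega F=\sum_{F'\geq-F}(-1)^{|F'|}F'$.
\end{lemma}

\begin{proof}
We may assume that $O=\{0\}$ and $F\neq O$. Pick $x\in F$. The coefficient of $F'$ in $\omega F$ is the Euler measure of
$$Z=\{y\mid y+\varepsilon x\in F'\text{ for all small }\varepsilon>0\}.$$
A line directed by $x$ meets $Z$ only if it meets $F'$ in an open interval $(b,c)$. If $b$ is finite, the line meets $Z$ in $[b,c)$, which has measure zero. We have $b=-\infty$ exactly when $-x\in\overline{F'}$, and in that case $Z=F'$.
\end{proof}

Suppose given vector spaces $N_F$ with $N_{F'}\subset N_F$ for $F\leq F'$. Let $or(F)$ be the orientation line of $F/O$. The inclusions and the cellular boundary make
$$K(N)=\bigoplus_FN_F\otimes or(F)$$
a chain complex, with $F$ in degree $|F|$.

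Denote by $K(R)$ the complex obtained from $N_F=FR$. It is the direct sum, over all faces $F'$, of the augmented cellular complexes of the polytopes whose cones are the $\overline{F'}/O$. These are acyclic for $F'\neq O$. Hence, as in \cite{Sa}, $K(R)$ is a projective resolution of the right module $R/R_+$, where $R_+$ is spanned by the faces other than $O$.

\para{2.2}{The Varchenko complex.} Attach a real number $a_H>0$ to each hyperplane $H$. For chambers $C,C'$, let $a(C,C')$ be the product of the $a_H$ over the hyperplanes separating them. This defines a symmetric form $B$ on the vector space with basis the chambers \cite{V}. Let $L$ be the quotient of this space by the radical of $B$, and let $L_F\subset L$ be spanned by the chambers $C\geq F$.

Define an operator by $\pi(F)C=a(C,FC)\,FC$. The hyperplanes separating $FC$ from $FC'$ contain $F$, and those separating $FC'$ from $C'$ do not. Therefore
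$$B(\pi(F)C,C')=a(C,FC)\,a(FC,FC')\,a(FC',C').$$
So $\pi(F)$ is a self-adjoint projection onto the span of the chambers $\geq F$. This has two consequences. First, $\pi(F)$ descends to $L$. Second, $L_F$ is the quotient of that span by its own radical; in other words, $L_F$ is the space $L$ attached to the subarrangement of hyperplanes containing $F$.

\begin{proposition}\label{P:acyclic}
If $\prod_Ha_H\neq1$ then $K(L)$ is acyclic.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:witt}, left multiplication by $\omega$ sends $FR$ to $(-F)R$. Together with the antipodal map on orientations, it defines an $R$-linear chain map $\tau$ of $K(R)$. This map induces the identity of $R/R_+$. As $K(R)$ is a projective resolution, there is an $R$-linear homotopy $h$ with
\begin{equation}\label{E:homotopy}
1-\tau=\partial h+h\partial.
\end{equation}

Extend $\pi$ to a linear map $R\to\mathrm{End}(L)$. It is not multiplicative. However, $\pi(x)$ has image in $L_F$ for $x\in FR$, and
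\begin{equation}\label{E:pi}
\pi(x)|_{L_F}=\pi(xF)|_{L_F}\qquad\text{for all }x\in R,
\end{equation}
since $FC=C$ for $C\geq F$. To an $R$-linear map $\varphi:FR\to F'R$ we associate
$$\varphi^L=\pi(\varphi(F))|_{L_F}:L_F\to L_{F'}.$$
This assignment is linear and takes inclusions to inclusions. It is compatible with composition with an inclusion on the left. It is also compatible with composition with an inclusion $F_1R\subset FR$ on the right, by (\ref{E:pi}) and the equality $\varphi(F_1)=\varphi(F)F_1$. Since $\partial$ is built from inclusions, (\ref{E:homotopy}) gives $1-\tau^L=\partial h^L+h^L\partial$ on $K(L)$. Thus $\tau^L$ is the identity on homology.

On the other hand, for a chamber $C\geq F$, (\ref{E:pi}) and Lemma~\ref{L:witt} give
$$\pi(\omega F)C=\pi(\omega C)C=(-1)^{|C|}\Big(\prod_Ha_H\Big)\,C^{op},$$
where $C^{op}$ is the opposite chamber. Hence $(\tau^L)^2$ is the scalar $\prod_Ha_H^2\neq1$, and the homology vanishes.
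\end{proof}

\section{Generalities on parabolic induction}

\para{3.1}{Induction and restriction.} In this section $(G,V)$ is arbitrary, and we identify groups and vector spaces with their sets of $\k$-points. We use the arrangement in $\fa$ defined in \textbf{1.1}. A face $F$ determines a parabolic subgroup $P_F=G^FU_F$ and a subspace $V^{F>0}$. Its stabilizer $W_F\subset W$ fixes it pointwise and is the Weyl group of $G^F$.

The objects $G^F$, $V^F$ and $W_F$ depend only on the flat $X=\langle F\rangle$ spanned by $F$. We write $\H_X\supset\H_X^{cusp}$ for the spaces attached to $(G^X,V^X)$. Thus $\H_O=\H_{G,V/\k}$. These spaces are permuted by $W$, and carry the scalar products
$$(f,f')=|G^X|^{-1}\sum_{v\in V^X}f(v)\overline{f'(v)}.$$

For $f\in\H_{\langle F\rangle}$, let $f_F$ be its pullback to $V^F\oplus V^{F>0}$, extended by zero to $V$. This function is $P_F$-invariant. For $\varphi\in\H_O$ and $v\in V^F$, put
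$$\Ind_Ff=q^{(\dim U_F-\dim V^{F>0})/2}\sum_{g\in G/P_F}g\cdot f_F,\qquad \Res_F\varphi(v)=\sum_{v'\in V^{F>0}}\varphi(v+v').$$
These two maps are adjoint up to a positive scalar.

\begin{lemma}\label{L:span}
The functions $\Ind_Ff$ with $f\in\H^{cusp}_{\langle F\rangle}$ span $\H_O$.
\end{lemma}

\begin{proof}
Let $0\neq\varphi\in\H_O$, and take $F$ maximal such that $f=\Res_F\varphi\neq0$. Every $\k$-cocharacter of $G^F$ is conjugate to one lying in some face $F'$, and it is proper for $(G^F,V^F)$ exactly when $FF'>F$. The restriction of $f$ along it is then $\Res_{FF'}\varphi=0$. So $f$ is cuspidal, and $\varphi$ is not orthogonal to $\Ind_Ff$.
\end{proof}

\para{3.2}{Decomposition by cuspidal support.} A flat $X$ carries an induced arrangement, whose chambers are the faces spanning $X$. For a hyperplane $H$ of this arrangement set
$$n_H=\sum_\chi(\dim V_\chi-\dim\g_\chi),\qquad a_H=q^{-n_H/2},$$
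where $\chi$ runs over the characters of $S$ whose restriction to $X$ has kernel $H$. We denote by $B^X$, $L^X$, $L^X_F$ the objects of \textbf{2.2} for these weights.

\begin{lemma}\label{L:mackey}
For $f\in\H^{cusp}_{\langle F\rangle}$ and $f'\in\H^{cusp}_{\langle F'\rangle}$ we have
$$(\Ind_Ff,\Ind_{F'}f')=\frac{1}{|W_F|}\sum_{\substack{w\in W\\ w\langle F\rangle=\langle F'\rangle}}a(wF,F')\,(wf,f').$$
\end{lemma}

\begin{proof}
Omit at first the normalizing powers of $q$. By the Bruhat decomposition, the scalar product equals
$$\sum_{w\in W_{F'}\backslash W/W_F}\frac{1}{|P_{wF}\cap P_{F'}|}\sum_{v\in V}(wf)_{wF}(v)\,\overline{f'_{F'}(v)}.$$
Fix $w$, and decompose $V$ according to the signs of the weights on $wF$ and on $F'$. The inner sum is
$$|V^{++}|\sum_{v\in V^{00}}\Big(\sum_{x\in V^{0+}}wf(v+x)\Big)\Big(\sum_{y\in V^{+0}}\overline{f'(v+y)}\Big).$$
By cuspidality, the first bracket vanishes unless $F'\subset\langle wF\rangle$, and the second unless $wF\subset\langle F'\rangle$. If the two spans agree, the double coset has $|W_F|$ elements and $P_{wF}\cap P_{F'}=G^{F'}(U_{wF}\cap U_{F'})$. Its term is then
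$$q^{\dim V^{++}-\dim\g^{++}}(wf,f').$$
Restoring the normalization turns the exponent into $-\frac12\sum n_H$, summed over the hyperplanes separating $wF$ from $F'$.
\end{proof}

\begin{proposition}\label{P:HC}
For every face $F$ there is an isomorphism
$$\H_{\langle F\rangle}\simeq\Big(\bigoplus_{X\supset F}\H^{cusp}_X\otimes L^X_F\Big)^{W_F}.$$
\end{proposition}

\begin{proof}
Passing from $(G,V)$ to $(G^F,V^F)$ keeps the hyperplanes containing $F$, with the same weights. By the description of $L_F$ in \textbf{2.2}, we may therefore assume that $F=O$.

Let $\widetilde\H=\bigoplus_{F'}\H^{cusp}_{\langle F'\rangle}$, with the $W$-invariant Hermitian form
$$\beta=\bigoplus_X|W_X|^{-1}(\,,\,)\otimes B^X.$$
The map $\Ind:\widetilde\H\to\H_O$ is $W$-invariant and surjective by Lemma~\ref{L:span}, hence surjective on $\widetilde\H^W$. By Lemma~\ref{L:mackey}, $(\Ind x,\Ind y)=|W|\,\beta(x,y)$ for $x\in\widetilde\H^W$ and $y\in\widetilde\H$. So its kernel on $\widetilde\H^W$ is $(\mathrm{rad}\,\beta)^W$, and $\H_O\simeq(\widetilde\H/\mathrm{rad}\,\beta)^W$.
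\end{proof}

\section{Counting cuspidal functions}

\para{4.1}{Proof of Theorem~\ref{T:main} i).} The group $W$ acts on the complex
$$K=\bigoplus_X\H^{cusp}_X\otimes K(L^X).$$
For $X\neq O$, hyperbolicity gives
$$\sum_{H\subset X}n_H=(\dim V-\dim V^X)-(\dim G-\dim G^X)>0,$$
so $K(L^X)$ is acyclic by Proposition~\ref{P:acyclic}. The homology of $K^W$ is therefore $\H^{cusp}_O$, placed in degree $0$. Since $W_F$ acts trivially on $or(F)$, Proposition~\ref{P:HC} identifies the degree $i$ term of $K^W$ with $\bigoplus\H_{\langle F\rangle}$, summed over the $W$-orbits of faces with $|F|=i$. Taking Euler characteristics gives (\ref{E:closed}).\qed

\para{4.2}{Reduction to tori.} The identity component of the kernel of $G$ on $V\oplus\g$ is a central torus. By Lang's theorem, dividing by it does not change the right-hand side of (\ref{E:closed}). Nor does it change the nontrivial weight spaces of $\g$. So we assume, until the end of \textbf{4.5}, that every nonzero cocharacter is proper.

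A \textit{Cartan coset} is a subset $Y=gT$ of $G(\overline\k)$, where $T$ is a maximal torus of $G^g$. Then $T$ is a maximal torus of $G^y$ for every $y\in Y$, because $G^{y,T}=G^{g,T}$. Let $g=su$ be the Jordan decomposition. The element $u$ and the groups
$$D=\langle T,s\rangle,\qquad M=(G^D)^\circ$$
depend only on $Y$. The group $D$ is diagonalizable; we write its character group $\widehat D$ additively. Let $N_Y\subset G$ be the stabilizer of $Y$ under conjugation, and put $\Gamma_Y=N_Y/N_Y^\circ$.

\begin{lemma}\label{L:cosets}
The group $M$ is reductive of maximal rank and contains $D$. Its connected center is $T$, and $u$ is a distinguished unipotent element of $M$. We have $N_Y^\circ=(G^{g,T})^\circ$. There are finitely many conjugacy classes of Cartan cosets.
\end{lemma}

\begin{proof}
The group $M$ is the connected centralizer of $s$ in the connected reductive group $G^T$. So it is reductive of maximal rank, and contains $D$ and $u$. A torus of $M$ commuting with $u$ commutes with $g$ and $T$, hence lies in $T$. This proves the second sentence.

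By rigidity of tori, $N_Y^\circ$ centralizes $T$. The map $x\mapsto xgx^{-1}g^{-1}$ sends $N_Y^\circ$ to the finite group $T\cap[G^T,G^T]$, so it is constant. This gives the formula for $N_Y^\circ$.

Finally, $Y$ is determined by $M$, by $u$ and by the component $sT$ of the center of $M$. There are finitely many $M$ up to conjugacy, and each has finitely many unipotent classes \cite{Lu}.
\end{proof}

Fix a representative $Y$ of each class. Consider the twisted Frobenius maps $\Phi=\mathrm{Ad}(x)\circ\Fr$ which preserve $Y$, with $x$ taken modulo $N_Y^\circ$. They are indexed by a set which is empty or a $\Gamma_Y$-torsor. Each $\Phi$ is a $\k$-structure on $D$, and we denote by $\phi$ the resulting automorphisms of finite order of $\widehat D$ and $\fa_T$.

\begin{proposition}\label{P:abel}
If $(G,V)$ is hyperbolic then
$$\dim\H^{cusp}_{G,V/\k}=\sum_Y\frac{q^{\dim T}}{|\Gamma_Y|}\sum_\Phi J_Y(\Phi),\qquad J_Y(\Phi)=\frac{1}{|T^\Phi|}\sum_{y\in Y^\Phi}\int_{\lambda\in\fa_T^\phi}q^{\dim V^{y,\lambda}-\dim G^{y,\lambda}}.$$
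\end{proposition}

\begin{proof}
The right-hand side of (\ref{E:closed}) is the integral of $\mu\mapsto\#(V^\mu(\k)/G^\mu(\k))$ over the closed dominant chamber $\fa^+$. By Burnside's lemma, the integrand is
$$\frac{1}{|G(\k)|}\sum_{\lambda}\sum_{g\in G^\lambda(\k)}q^{\dim V^{g,\lambda}},$$
where $\lambda$ runs over the $G(\k)$-conjugates of $\mu$.

The maximal tori of $G^{g,\lambda}$ are the maximal tori $T$ of $G^g$ with $\lambda\in\fa_T$. The number of those defined over $\k$ is $q^{\dim G^{g,\lambda}-\dim G^{g,T}}$. Indeed, this is Steinberg's theorem \cite{St} for the reductive quotient, and the maximal tori above a given one form a homogeneous space under the unipotent radical, with connected stabilizer. We insert a sum over these tori and divide by their number.

For each rational $T$, conjugation into $\fa^+$ is a piecewise linear map with finite fibers on the space $\fa_T^\phi$ of real cocharacters defined over $\k$. Fubini's theorem for Euler integration now gives
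$$\dim\H^{cusp}_{G,V/\k}=\frac{1}{|G(\k)|}\sum_{(g,T)}q^{\dim G^{g,T}}\int_{\fa_T^\phi}q^{\dim V^{g,\lambda}-\dim G^{g,\lambda}}.$$
A rational pair $(g,T)$ is the same as a rational point of a rational Cartan coset. By Lang's theorem, the sum over rational cosets conjugate to $Y$, divided by $|G(\k)|$, equals the sum over $\Phi$ with weights $|\Gamma_Y|^{-1}|(N_Y^\circ)^\Phi|^{-1}$. As $N_Y^\circ$ is the product of $T$ and a connected unipotent group, we have $|(N_Y^\circ)^\Phi|=|T^\Phi|\,q^{\dim G^{g,T}-\dim T}$. The formula follows.
\end{proof}

\para{4.3}{Proof of Theorem~\ref{T:main} ii).} Fix $Y$, and let $\Xi\subset\widehat D$ be the set of weights of $V\oplus\g$. For $A\subset\Xi$, let $D_A\subset D$ and $\fa_A\subset\fa_T$ be the common kernels of the elements of $A$, and put
$$Y_A=\{y\in Y\mid y_s\in D_A\},\qquad \delta(A)=\dim V^{u,D_A}-\dim G^{u,D_A}.$$
The exponent in $J_Y(\Phi)$ is $\delta(\Xi_{y,\lambda})$, where
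$$\Xi_{y,\lambda}=\{\chi\in\Xi\mid\chi(y_s)=1,\ \langle\chi,\lambda\rangle=0\}.$$
This set is $\phi$-stable. For $\phi$-stable $A$, Lang's theorem gives
\begin{equation}\label{E:lang}
|Y_A^\Phi|=|\pi_0(Y_A)^\Phi|\,\det(q-\phi\,|\,\fa_A).
\end{equation}
M\"obius inversion in the Boolean lattice of $\phi$-stable subsets of $\Xi$ thus yields
\begin{equation}\label{E:J}
J_Y(\Phi)=\sum_{A'\subset A}(-1)^{\#((A\setminus A')/\phi)+\dim\fa_A^\phi}\;\frac{|\pi_0(Y_A)^\Phi|\;q^{\delta(A')}}{\det(q-\phi\,|\,\fa_T/\fa_A)},
\end{equation}
with $A'$ and $A$ both $\phi$-stable. This is a rational function of $q$, determined by the action of $\Phi$ on $\widehat D$ and on the finite set $\bigsqcup_A\pi_0(Y_A)$.

Choose $m$ such that $\Fr^m$ preserves every representative $Y$ and acts trivially on these data. Apply Proposition~\ref{P:abel} over $\k_n$. It gives $\dim\H^{cusp}_{G,V/\k_n}=C^{(r)}(q^n)$, for a function $C^{(r)}\in\mathbb{Q}(t)$ depending only on $r=n\bmod m$. A rational function taking integer values at infinitely many integers is a polynomial.

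For integrality, fix $r$ and $Y$. The maps $\Phi$ act on the above data through one coset of a normal subgroup, the image of $\Gamma_Y$, in a finite group. Expand (\ref{E:J}) in powers of $q^{-1}$. By (\ref{E:sign}) and the formula for induced characters, each coefficient is the value at $\Phi$ of a virtual character of this finite group. The average of a character over the coset is the trace of $\Phi$ on the $\Gamma_Y$-invariants, which is an algebraic integer. The coefficients of $C^{(r)}$ are thus rational algebraic integers.\qed

\para{4.4}{Equivariant positivity for tori.} Keep $Y$ fixed and write $\Gamma=\Gamma_Y$. Let $E$ be a finite $\Gamma$-set, with an equivariant map $e\mapsto\chi_e\in\Xi$ whose image spans $\fa_T^*$. For $A\subset E$, define $D_A$, $Y_A$ and $\fa_A$ using the characters $\chi_e$, $e\in A$. Define $\fk_A$ by the exact sequence
\begin{equation}\label{E:seq}
0\to\fk_A\to\R^A\to\fa_T^*\to\fa_A^*\to0.
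\end{equation}

\begin{proposition}\label{P:torus}
There are complex representations $P_j$ of $\Gamma$ such that, for all $w\in\Gamma$,
$$\sum_{A=wA}(-1)^{\dim\fa_A^w}\,|\pi_0(Y_A)^w|\,\det(t-w\,|\,\fk_A)=\sum_j\tr(w\,|\,P_j)\,t^j.$$
\end{proposition}

\begin{proof}
Consider the compact abelian Lie groups
$$\mathcal{K}_A=\Big\{(x,\mu)\in\R^A\times\widehat D\ \Big|\ \sum_ex_e\chi_e=\mu\text{ in }\fa_T^*\Big\}\Big/\Z^A,$$
where $\Z^A$ is embedded by $x\mapsto(x,\sum x_e\chi_e)$. The Lie algebra of $\mathcal{K}_A$ is $\fk_A$, and $\pi_0(\mathcal{K}_A)$ is the torsion subgroup of $\widehat D/\langle\chi_e\rangle_{e\in A}$. Inside $\mathcal{K}_E$, the group $\mathcal{K}_A$ is cut out by the conditions $x_e\in\Z$ for $e\notin A$.

Put $\partial\mathcal{K}=\bigcup_{A\neq E}\mathcal{K}_A$ and $\kappa=\dim\fk_E$. A point outside $\partial\mathcal{K}$ has a unique representative with $x\in(0,1)^E$. So $\mathcal{K}_E\setminus\partial\mathcal{K}$ is a disjoint union, indexed by $\mu$, of open convex polytopes of dimension $\kappa$. It follows that $H_*(\mathcal{K}_E,\partial\mathcal{K};\C)$ is concentrated in degree $\kappa$. This homology is the abutment of the Mayer--Vietoris spectral sequence
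$$E^1_{i,j}=\bigoplus_{|E\setminus A|=i}H_j(\mathcal{K}_A)\otimes\det\R^{E\setminus A},\qquad H_j(\mathcal{K}_A)=\C[\pi_0(\mathcal{K}_A)]\otimes\Lambda^j\fk_A.$$

We cut this spectral sequence down by two operations. First, let $N>1$ be a power of $p$ which acts on every $\pi_0(\mathcal{K}_A)$ as the projection onto its prime-to-$p$ part. That part is the character group of $\pi_0(D_A)$. Multiplication by $N$ acts on $H_j(\mathcal{K}_A)$ with eigenvalues $N^j$ and $0$. After fixing an embedding $\overline\k{}^*\subset\C^*$, its $N^j$-eigenspace is $\mathrm{Fun}(\pi_0(D_A))\otimes\Lambda^j\fk_A$.

Second, the torsion subgroup $\widehat{D/T}$ of $\widehat D$ acts by translation of $\mu$. This action commutes with $N$. It also commutes with $\Gamma$, which fixes the generator $sT$ of $D/T$. Taking the isotypic part for the character $z\mapsto z(s)$ selects the functions supported on $sT$, that is, $\mathrm{Fun}(\pi_0(Y_A))$.

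Passing to the generalized $N^j$-eigenspace in this isotypic part is exact, and kills all rows but the $j$th. We obtain a complex of $\Gamma$-modules with terms
$$\bigoplus_{|E\setminus A|=i}\mathrm{Fun}(\pi_0(Y_A))\otimes\Lambda^j\fk_A\otimes\det\R^{E\setminus A},$$
whose homology $P'_j$ lies in the single degree $i=\kappa-j$. Write $\varepsilon(\,\cdot\,)=\det(-w\,|\,\cdot\,)$. Taking traces and summing against $(-t)^j$ gives
$$\sum_{A=wA}\varepsilon(\R^{E\setminus A})\,|\pi_0(Y_A)^w|\,\det(1-tw\,|\,\fk_A)=(-1)^\kappa\sum_j\tr(w\,|\,P'_j)\,t^j.$$
Now $\det(t-w\,|\,\fk_A)=\varepsilon(\fk_A)\det(1-tw\,|\,\fk_A)$. Moreover, (\ref{E:seq}) for $A$ and for $E$ gives $\varepsilon(\fa_A)\varepsilon(\fk_A)=\varepsilon(\R^{E\setminus A})\varepsilon(\fk_E)$, since $\fa_E=0$. In view of (\ref{E:sign}), the proposition holds with $P_j=P'_j\otimes\det\fk_E$.
\end{proof}

\para{4.5}{Proof of Theorem~\ref{T:pos}.} Under a), the left side of (\ref{E:hyp}) is positive and at least twice the right side, so the pair is hyperbolic.

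We use the following part of the Bala--Carter--Pommerening theory, see \cite{P}, \cite[\S\S4--5]{J}. Let $M$ be connected reductive in good characteristic, and let $u\in M$ be distinguished unipotent. There is a cocharacter $h$ of $[M,M]$, canonically attached to $u$ up to $M$-conjugacy, with two properties. The element $u$ is a product of elements of root subgroups of $h$-weight $\geq2$. If $M$ is a Levi subgroup of a connected reductive group $G'$ for which $p$ is good, then
\begin{equation}\label{E:BC}
\dim(G')^u=\dim\g'(0)+\dim\g'(1),
\end{equation}
where $(i)$ denotes the subspace of $h$-weight $i$.

Apply this to the pair $(M,u)$ attached to a Cartan coset $Y$. For $\chi\in\widehat D$ put
$$\gamma_\chi=\dim\g_\chi(0)+\dim\g_\chi(1),\qquad m_\chi=\dim V_\chi^u-\gamma_\chi.$$
These numbers are $\Gamma_Y$-invariant, because $N_Y$ normalizes $M$ and fixes $u$.

\begin{lemma}\label{L:mult}
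The following hold:
\begin{enumerate}
\item[i)] $\dim V^{y,\lambda}-\dim G^{y,\lambda}=\sum_{\chi\in\Xi_{y,\lambda}}m_\chi$ for all $y\in Y$ and $\lambda\in\fa_T$;
\item[ii)] $m_\chi\geq0$ for $\chi\neq0$;
\item[iii)] the characters $\chi$ with $m_\chi>0$ span $\fa_T^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G'=(G^{y_s,\lambda})^\circ$ is reductive. Its roots form a closed subsystem of those of $G$, so $p$ is good for it. It has $M=(G')^T$ as a Levi subgroup, and i) follows from (\ref{E:BC}).

For any $M$-module $N$, the operator $u-1$ maps $N(\geq0)$ into $N(\geq2)$. Hence
\begin{equation}\label{E:fix}
\dim N^u\geq\dim N(0)+\dim N(1).
\end{equation}
Also $N^u\neq0$ if $N\neq0$.

In case b), applying (\ref{E:fix}) to $\g_\chi$ gives $m_\chi\geq\dim U_\chi^u$ for $\chi\neq0$. This proves ii). It also proves iii), since by hyperbolicity no nonzero $\lambda$ acts trivially on $U$.

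Now assume a). Choose a maximal torus of $M$ containing the image of $h$. It contains $D$ and is maximal in $G$. For $\chi\neq0$, the space $\g_\chi(0)\oplus\g_\chi(1)$ is a sum of root spaces, and each of these roots is a weight of $V_\chi(0)\oplus V_\chi(1)$. So ii) follows from (\ref{E:fix}).

For iii), let $0\neq\lambda\in\fa_T$. If $\lambda$ is central, it pairs nontrivially with some weight $\chi$ of $V$. Then $\g_\chi=0$, so $m_\chi>0$. Otherwise, choose a weight $\chi$ of $\g$ maximizing $\langle\chi,\lambda\rangle>0$. Then $\g_{2\chi}=0$, so $m_{2\chi}>0$ if $V_{2\chi}\neq0$. If $V_{2\chi}=0$, every root restricting to $\chi$ has multiplicity at least $2$ in $V$. In that case $\dim V_\chi^u\geq\max(1,2\gamma_\chi)>\gamma_\chi$, so $m_\chi>0$.
\end{proof}

Replace $\k$ by $\k_n$ with $m\mid n$, and write again $q$ for its cardinality. The twisted Frobenius maps are now $\Phi=w\Fr$ with $w\in\Gamma_Y$. They act through $w$ on $\widehat D$ and on the sets $\pi_0(Y_A)$. Take
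$$E=\{(\chi,i)\mid\chi\neq0,\ 1\leq i\leq m_\chi\},$$
and let $E_{y,\lambda}\subset E$ be the preimage of $\Xi_{y,\lambda}$. By Lemma~\ref{L:mult} i) and ii), the integrand in $J_Y(\Phi)$ is
$$q^{m_0+|E_{y,\lambda}|}=q^{m_0}\sum_{A=wA\subset E_{y,\lambda}}\det(q-w\,|\,\R^A).$$
Here we have expanded the product of $1+(q^{|c|}-1)$ over the cycles $c$ of $w$ on $E_{y,\lambda}$. We sum over $y$ and integrate over $\lambda$, using (\ref{E:lang}) and (\ref{E:seq}):
$$J_Y(w\Fr)=q^{m_0}\sum_{A=wA}(-1)^{\dim\fa_A^w}\,|\pi_0(Y_A)^w|\,\det(q-w\,|\,\fk_A).$$
By Lemma~\ref{L:mult} iii), Proposition~\ref{P:torus} applies and provides representations $P_{Y,j}$ of $\Gamma_Y$, independent of $n$. Averaging over $w$ in Proposition~\ref{P:abel}, we arrive at
\begin{equation}\label{E:final}
C_{G,V}(t)=\sum_Y t^{\dim Y+m_0(Y)}\sum_j\dim(P_{Y,j})^{\Gamma_Y}\,t^j.
\end{equation}
All coefficients on the right are nonnegative integers.\qed

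\para{4.6}{Proof of Theorem~\ref{T:valued}.} We proceed in four steps.

\vspace{.05in}

\textit{Step 1: the closed formula.} Let $0<\e<\d$, and put $x_i=e_i/d_i$ on the support of $\d$. As in \cite{K}, we have
$$(\e,\d-\e)=\sum_id_i(\d,\epsilon_i)\,x_i(1-x_i)+\sum_{i<j}(\epsilon_i,\epsilon_j)\,d_id_j(x_i-x_j)^2.$$
All terms are $\leq0$. If they all vanished, $x_i$ would be constant by connectedness, and then $(\d,\d)=0$. Therefore
\begin{equation}\label{E:kac}
\sum_{i<j}(\e_i,\e_j)<0\qquad\text{whenever }\d=\e_1+\cdots+\e_r,\quad \e_i>0,\quad r\geq2.
\end{equation}
This is (\ref{E:hyp}) for a cocharacter whose weight spaces have dimensions $\e_1,\ldots,\e_r$. So $(G_\d,V_\d)$ is hyperbolic.

Let $\Lambda=(\overline\k Q)^{\sigma\Fr}$, and let $Z(z)=\sum_Nz^{\dim N}$, summed over the isomorphism classes of finite-dimensional $\Lambda$-modules. Subdivide the dominant chamber according to the relative order of all the weights of $\lambda$. The resulting cones correspond to the ordered decompositions of $\d$ into $r$ nonzero $\sigma$-invariant vectors, and have dimension $r-1$ modulo $O$. Hence (\ref{E:closed}) becomes
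\begin{equation}\label{E:inverse}
\dim\H^{cusp}_{Q,\sigma/\k}[\d]=-[z^\d]\,Z(z)^{-1}.
\end{equation}

\textit{Step 2: the BPS Lie algebra.} Let $\mathfrak{M}_\e=[\mu_\e^{-1}(0)/G_\e]$ be the stack of $\e$-dimensional $\Pi_Q$-modules. Let $\mathcal{A}=\bigoplus_\e H^{BM}_*(\mathfrak{M}_\e,\mathbb{Q})$ be the cohomological Hall algebra, with product twisted by $(-1)^{\langle\,,\,\rangle}$. This homology is even, pure and of Tate type \cite{D}. We give $H^{BM}_{2i}(\mathfrak{M}_\e)$ the degree $t^{i+\langle\e,\e\rangle}z^\e$.

We use the following results of \cite[\S1]{DHS}. The zeroth perverse cohomology $\mathcal{B}$ of the relative Hall algebra over $\bigsqcup_\e\mathcal{M}_\e$ is a semisimple perverse sheaf. As an algebra it is generated by simple perverse sheaves $\mathcal{G}_\e$ of two kinds:
\begin{itemize}
\item $\mathcal{G}_\e=IC(\mathcal{M}_\e)$ for $\e\in\Sigma$;
\item for $\e=l\e'$ with $l\geq2$ and $\e'\in\Sigma$ isotropic, the intersection complex of the surface $\{x^{\oplus l}\mid x\in\mathcal{M}_{\e'}\}$.
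\end{itemize}
The subalgebra $H^*(\mathcal{B})\subset\mathcal{A}$ is $U(\n)$, where $\n$ is the positive half of the Borcherds algebra with form $(\,,\,)$ and simple root spaces $H^*(\mathcal{G}_\e)$. For $\e\in\Sigma$, the space $I\!H^{2j}(\mathcal{M}_\e)$ has $t$-degree $1-\langle\e,\e\rangle-j$. Finally, multiplication gives an isomorphism
\begin{equation}\label{E:PBW}
\mathrm{Sym}(\n\otimes\mathbb{Q}[c])\simeq\mathcal{A},
\end{equation}
where $c$, of degree $t^{-1}$, acts as the first Chern class of the determinant bundle.

The automorphism $\sigma$ acts on the correspondences defining the product, and preserves the sign twist and $c$. We check that it permutes the subobjects $\mathcal{G}_\e$. The direct sum map is finite. So every simple summand of a product of $r\geq2$ generators has for support the image of the product of their supports. This image contains no simple module. If it contains $x^{\oplus l}$ with $x$ simple of isotropic dimension, then it has dimension $2r>2$. It is thus never the support of a generator, and each $\mathcal{G}_\e$ has multiplicity one in $\mathcal{B}$.

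Consequently $\n$ is $\sigma$-stable and (\ref{E:PBW}) is equivariant. For $\e\in\Sigma$, the restriction of $\mathcal{G}_\e$ to the locus of simple modules is generated by the fundamental class. So $\sigma$ acts on $H^*(\mathcal{G}_\e)$ by its natural action on intersection cohomology.

\vspace{.05in}

\textit{Step 3: comparison of traces} (compare \cite{F}). Let $A_\e^\sigma(q)$ be the number of $\sigma\Fr$-stable classes of indecomposable $\overline\k Q$-modules of dimension $\e$, and set
$$\Theta_n=\sum_{\sigma^n\e=\e}A^{\sigma^n}_\e(q^n)\,z^{\e+\sigma\e+\cdots+\sigma^{n-1}\e}.$$
Indecomposable $\Lambda$-modules correspond to $\sigma\Fr$-orbits of indecomposable $\overline\k Q$-modules. For an orbit of length $l$, the residue field of the endomorphism ring is $\k_l$, see \cite{DD}. The Krull--Schmidt theorem and Euler's $q$-exponential identity give $Z(z)=\exp\sum_n\Theta_n/n$ and
\begin{equation}\label{E:KS}
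\begin{split}
\sum_N\frac{|\mathrm{End}\,N|}{|\mathrm{Aut}\,N|}z^{\dim N}&=\exp\sum_n\frac{\Theta_n}{n(1-q^{-n})},\\
\sum_N\frac{|\mathrm{End}^{nil}N|}{|\mathrm{Aut}\,N|}z^{\dim N}&=\exp\sum_n\frac{\Theta_n}{n(q^n-1)}.
\end{split}
\end{equation}
In the second series, sum first over the Jordan type of the nilpotent endomorphism, as in \cite{H}. This shows that its coefficients are rational functions of $q$, independent of $p$. By induction on $\e$, the same is true of all the $A^\sigma_\e$, hence of the coefficients of the first series.

The fiber of $\mu_\e^{-1}(0)\to V_\e$ over $N$ is $\mathrm{Ext}^1(N,N)^*$. So the coefficient of $z^\e$ in the first series is
$$q^{\langle\e,\e\rangle}\,|\mu_\e^{-1}(0)^{\sigma\Fr}|\,/\,|G_\e^{\sigma\Fr}|.$$
Take $p$ large, and apply the Lefschetz formula to $\sigma\Fr$ for all powers $q$ of $p$. Group the Frobenius eigenvalues by absolute value, as in Katz's appendix to \cite{HRV}. This shows that the coefficient of $q^i$ in $|\mu_\e^{-1}(0)^{\sigma\Fr}|$ is the alternating trace of $\sigma$ on the weight $2i$ part of $H_c^*(\mu_\e^{-1}(0))$. By the Leray spectral sequence of $\mathfrak{M}_\e\to BG_\e$, dividing by $|G_\e^{\sigma\Fr}|$ and expanding in $q^{-1}$ gives the corresponding traces for the stack. By purity, the first series in (\ref{E:KS}) is therefore the graded trace of $\sigma$ on $\mathcal{A}$, with $t=q$.

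By (\ref{E:PBW}), this trace is also given by the right-hand side of the first line of (\ref{E:KS}), with each $A_\e^{\sigma^n}$ replaced by the graded trace $\tr(\sigma^n\,|\,\n_\e)$. Take logarithms and argue by induction on $\e$, for all powers of $\sigma$ at once. We get $A^\sigma_\e=\tr(\sigma\,|\,\n_\e)$, and hence
$$Z(z)=\tr(\sigma\,|\,\mathrm{Sym}\,\n)_{|t=q}.$$

\textit{Step 4: Lie algebra homology.} It follows that
$$Z(z)^{-1}=\sum_i(-1)^i\tr(\sigma\,|\,\Lambda^i\n)_{|t=q}=\sum_i(-1)^i\tr(\sigma\,|\,H_i(\n))_{|t=q}.$$
By the Casimir identity for Borcherds algebras (\cite[\S4]{B}, \cite{Ju}), a formal sum $\alpha_1+\cdots+\alpha_r$ of simple roots occurs in $H_*(\n)$ only if $\sum_{i<j}(\alpha_i,\alpha_j)=0$. In degree $\d$, (\ref{E:kac}) forces $r=1$. So the homology in degree $\d$ is the simple root space, sitting in $H_1$. This space is $I\!H^*(\mathcal{M}_\d)$ if $\d\in\Sigma$, and is zero otherwise. The theorem now follows from (\ref{E:inverse}).\qed

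\para{4.7}{Remarks.}

\vspace{.05in}

i) The proof of Theorem~\ref{T:main} uses only that the two sides of (\ref{E:hyp}) are different for every proper $\lambda$.

\vspace{.05in}

ii) Conditions a) and b) enter only through hyperbolicity and Lemma~\ref{L:mult} ii), iii). If some root is not a weight of $V$, then some $m_\chi$ with $\chi\neq0$ is negative, and Proposition~\ref{P:torus} no longer applies to each Cartan coset separately. This is the obstacle to proving the conjecture of \textbf{1.1} by the present method.

\end{document}
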